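\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\td}{td}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathbb U}
\newcommand{\M}{\mathfrak M}
\newcommand{\K}{\mathcal K}
\newcommand{\ga}{\mathbb G_{\mathrm a}}
\newcommand{\gm}{\mathbb G_{\mathrm m}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\EC}{\mathcal{EC}}
\newcommand{\nsop}{\mathrm{NSOP}_1}
\newcommand{\tptwo}{\mathrm{TP}_2}
\newcommand{\cl}[1]{\langle #1\rangle}
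\newcommand{\anchor}{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr
  \raise-0.9ex\hbox{$\smile$}}}}
\newcommand{\ind}[1]{\mathrel{\anchor_{#1}}}
\newcommand{\aind}[1]{\mathrel{\anchor^{\mathrm{ACF}}_{#1}}}
\newcommand{\mind}[1]{\mathrel{\anchor^{m}_{#1}}}

\title{Existentially Closed Fields with a Homomorphism of Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study algebraically closed fields, of any characteristic, with an abstract
homomorphism between two commutative algebraic groups. Exponential fields are
the case $\ga\to\gm$. We describe the existentially closed models and determine
exactly when they form an elementary class. Their category is always $\nsop$,
and we determine when it is stable, simple or $\tptwo$. We also compute
forking, show that every set is an extension base, and eliminate
hyperimaginaries. These last results apply to exponential fields, and for
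$\gm\to\gm$ they settle two problems of d'Elb\'ee on the theory ACFH.
\end{abstract}

\section{Introduction}

Fix a field $k$ and commutative algebraic groups $G$ and $H$ over $k$, not
necessarily connected or affine. A \emph{$\theta$-field} is an algebraically
closed field $K\supseteq k$ with a homomorphism of abstract groups
$\theta\colon G(K)\to H(K)$. The $\theta$-fields are the models of an inductive
theory $T_{G,H}$.

For $k=\Q$, $G=\ga$ and $H=\gm$ this is a companion of the theory of
exponential fields. Haykazyan and Kirby \cite{HK} proved that it has no model
companion, and that its category of existentially closed models is $\nsop$ and
$\tptwo$. Dobrowolski and Kamsma \cite{DK} then identified Kim-independence over
existentially closed models. Other categories of exponential fields were treated
in \cite{AHKK}, and fields with a generic submodule in \cite{dEKN}.

For $G=H=\gm$, d'Elb\'ee \cite{ACFH} showed that there is a model companion,
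ACFH, which is $\nsop$ and not simple. He asked, for general pairs of affine
algebraic groups, what the existentially closed models are, whether they form an
elementary class, and whether they are $\nsop$. He predicted the answer to the
second question when $H$ is divisible and $G$ is $\ga$, $\gm$, or an abelian
variety without complex multiplication in characteristic~$0$. He also left open
whether every set is an extension base for forking in ACFH, and he eliminated
imaginaries only under that hypothesis. The hypothesis does not follow from
$\nsop$, by an example of Mutchnik \cite{Mu}.

We answer the three general questions for all commutative groups, and we solve
both problems about ACFH. Non-commutative groups are not treated. To our
knowledge, the description of forking and the elimination of hyperimaginaries
are new even for exponential fields.

\subsection*{Overview of the paper}

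Section~2 collects background. The arguments of \cite{HK,ACFH} extend
homomorphisms using the divisibility of $H$. We use purity instead, which allows
arbitrary $H$.

In Section~3 we characterise the existentially closed $\theta$-fields
(Theorem~\ref{ec}). They form an elementary class if and only if $k$ has positive
characteristic, or $G^0$ is semiabelian, or $H$ is finite
(Theorem~\ref{companion}).

In Section~4 we describe types in terms of $\cl X$, the smallest
$\theta$-subfield containing $X$. In Section~5 we write $a\ind C b$ when
$\cl{aC}$ and $\cl{bC}$ are algebraically independent over $\cl C$, and we prove
$n$-amalgamation (Theorem~\ref{namalg}).

In Section~6 we prove that $\tp(a/BC)$ does not fork over $C$ if and only if
$a\ind D B$ for every $\theta$-subfield $D$ between $C$ and $\cl{BC}$
(Theorem~\ref{forking}). So every set is an extension base, and $\ind{}$ is
Kim-independence over arbitrary sets. The main step is the construction of one
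amalgam which serves all the intermediate fields $D$ at once.

In Section~7 we show that the category is always $\nsop$ (Theorem~\ref{nsop}).
It is $\tptwo$ if $G$ and $H$ both have infinite exponent, or if the
characteristic is $p>0$ and both have infinite $p$-torsion. In all other cases
it is simple, and we determine when it is stable (Theorem~\ref{trichotomy}).

In Section~8 we show that every hyperimaginary is interdefinable with a set of
field elements (Theorem~\ref{hyper}). An appendix contains the facts on
indiscernible sequences that we use.

\section{Model-theoretic and algebraic background}

\subsection{Existentially closed models}

We use the framework of \cite{Pi} and \cite[Section~2]{HK}. The category of
existentially closed models of an inductive theory $T$ is $\EC(T)$. A
\emph{JEP-refinement} of $T$ is an inductive extension with the joint embedding
property whose existentially closed models belong to $\EC(T)$. It has a monster
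model $\M$. This is an existentially closed model in which small finitely
satisfiable sets of existential formulas are realised, and in which small tuples
with the same existential type are conjugate.

All types are existential types, so $\tp(a/C)$ is a maximal consistent set of
existential formulas. We write $a\equiv_C b$ for equality of types. Sets and
tuples are small but may be infinite.

A partial type $p(x,b)$ \emph{divides} over $C$ if $\bigcup_i p(x,b_i)$ is
inconsistent for some $C$-indiscernible sequence $(b_i)_{i<\omega}$ with
$b_0=b$. It \emph{forks} over $C$ if it implies a small, possibly infinite,
disjunction of formulas which divide over $C$. A set $C$ is an \emph{extension
base} if no type over $C$ forks over $C$. The category is \emph{simple} if each
type of a finite tuple over a set does not divide over some subset of size at
most $|T|$. It is \emph{stable} if for some infinite $\lambda$ there are at most
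$\lambda$ types of finite tuples over each set of size $\lambda$. When $T$ has a
model companion, these are the usual notions for its completions.

\subsection{Commutative algebraic groups}

Let $\U$ be a very large algebraically closed field. All fields contain $k$, and
$\aind{}$ denotes algebraic independence. Groups are written additively.
Throughout, $\Gamma$ is an arbitrary commutative algebraic group over $k^\alg$,
and $\Gamma[r]$ is its $r$-torsion. For $r\geqslant0$ the subgroup $r\Gamma$ is
closed. If $K$ is algebraically closed then $(r\Gamma)(K)=r(\Gamma(K))$, and
$\Gamma(K)$ maps onto $(\Gamma/r\Gamma)(K)$.

By the descending chain condition we can fix $N\geqslant1$ such that $D_G=NG$
and $D_H=NH$ are divisible. The following statements, which also apply to $H$,
are standard consequences of Chevalley's structure theorem; see \cite{Mi}.

\begin{fact}\label{groups}
\begin{enumerate}[(i)]
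\item $D_G$ is connected and contains every divisible subgroup of $G$. It is
non-zero if and only if $G$ has infinite exponent. For $r\geqslant1$ the group
$D_G[r]$ is finite and $rG=\gcd(r,N)G$.
\item In characteristic $0$ we have $D_G=G^0$. This group is either semiabelian
or contains a copy of $\ga$ over $k^\alg$.
\item In characteristic $p>0$, $D_G$ is semiabelian and $G^0=D_G+U$. Here $U$ is
a connected subgroup killed by a power of $p$, which as a variety over $k^\alg$
is an affine space. Moreover $U\neq0$ if and only if $G[p]$ is infinite, if and
only if $G/pG$ is infinite.
\item A connected closed subgroup of a semiabelian variety over $k^\alg$ is the
closure of its torsion, and so is defined over $k^\alg$.
\end{enumerate}
\end{fact}

\subsection{Purity}

A subgroup $S$ of an abelian group $A$ is \emph{pure} if $S\cap rA=rS$ for all
$r\geqslant1$. If $K$ is algebraically closed then $G(K)$ is pure in $G(\U)$. So
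we may call a subgroup of $G(K)$ pure without naming the ambient group.

\begin{lemma}\label{extend}
Let $K$ be algebraically closed, let $S\leqslant A$ be abelian groups, and let
$f\colon S\to H(K)$ be a homomorphism with $f(S\cap rA)\subseteq rH(K)$ for all
$r\geqslant1$. Then $f$ extends to a homomorphism $A\to H(K)$. In particular this
holds whenever $S$ is pure in $A$.
\end{lemma}

\begin{proof}
The group $Q=H(K)$ is the direct sum of a divisible group and a group of finite
exponent. Such a group is a direct summand of every abelian group in which it is
pure \cite[Chapter~VII]{Fu}. Now $Q$ embeds in
$P=(A\oplus Q)/\{(s,-f(s)):s\in S\}$. If $(0,q)=r(a,q')+(s,-f(s))$ then
$s\in rA$, so $q=rq'-f(s)\in rQ$. Hence $Q$ is pure in $P$. Compose $A\to P$ with
a retraction $P\to Q$.
\end{proof}

For a finite set $\K$ of algebraically closed subfields of $\U$, put
$\Gamma(\K)=\sum_{K\in\K}\Gamma(K)$.

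\begin{lemma}\label{sums}
Suppose that $\Gamma(\K_1)\cap\Gamma(\K_2)=\Gamma(\K_0)$ for every $\Gamma$, and
that $G(\K_1)$ and $G(\K_2)$ are pure. Then $G(\K_1)+G(\K_2)$ is pure. In
particular $G(K_1)+G(K_2)$ is pure for any algebraically closed $K_1,K_2$.
\end{lemma}

\begin{proof}
Let $s_i\in G(\K_i)$ with $s_1+s_2\in rG(\U)$, and take $\Gamma=G/rG$. The image
of $s_1$ lies in $\Gamma(\K_1)\cap\Gamma(\K_2)$, so it is the image of some
$t\in G(\K_0)=G(\K_1)\cap G(\K_2)$. Both $s_1-t$ and $s_2+t$ lie in $rG(\U)$. By
purity they lie in $rG(\K_1)$ and $rG(\K_2)$ respectively. For the last
statement take $\K_0=\{K_1\cap K_2\}$.
\end{proof}

\section{Existentially closed $\theta$-fields}

We regard $G$ and $H$ as constructible groups in affine spaces. The language is
that of rings, with constants for $k$ and function symbols for the coordinates
of $\theta$, which take the value $0$ outside $G$. We apply $\theta$ to tuples
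coordinatewise, and write $m\cdot x=\sum m_ix_i$ for $m\in\Z^n$.

\begin{definition}
Let $K$ be a $\theta$-field and let $V\subseteq G^n\times H^n$ be an irreducible
closed subvariety over $K$. For $r\geqslant0$ put
\[
\Lambda_r(V)=\{m\in\Z^n: m\cdot(x-x')\in rG\text{ for all }(x,y),(x',y')\in V\}.
\]
We call $V$ \emph{admissible} if $m\cdot(y-\theta(x))\in rH$ for all
$r\geqslant0$, all $m\in\Lambda_r(V)$ and all $(x,y)\in V(K)$. A
\emph{$\theta$-point} is a point of the form $(x,\theta(x))$.
\end{definition}

\begin{lemma}\label{admissible}
$V$ is admissible if and only if some $\theta$-field extending $K$ contains a
$\theta$-point which is generic in $V$ over $K$.
\end{lemma}

\begin{proof}
Suppose $(a,\theta(a))$ is such a point. Let $m\in\Lambda_r(V)$ and
$(x,y)\in V(K)$. Then $m\cdot(a-x)\in rG$, so
$m\cdot\theta(a)-m\cdot\theta(x)\in rH$. This is a closed condition over $K$ on
the generic point. It therefore holds at $(x,y)$, giving
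$m\cdot(y-\theta(x))\in rH$.

Conversely, let $V$ be admissible, let $(a,b)$ be generic over $K$, and put
$L=K(a,b)^\alg$. Suppose $c+m\cdot a\in rG$, where $c\in G(K)$ and
$r\geqslant0$. Then $c+m\cdot x\in rG$ throughout $V$, so $m\in\Lambda_r(V)$.
For $(x,y)\in V(K)$ we get $\theta(c)+m\cdot\theta(x)\in rH$, and hence
$\theta(c)+m\cdot y\in rH$ by admissibility. As $V(K)$ is dense in $V$, it
follows that $\theta(c)+m\cdot b\in rH$. The case $r=0$ shows that
$c+m\cdot a\mapsto\theta(c)+m\cdot b$ is a well-defined homomorphism. The cases
$r\geqslant1$ allow us to extend it to $G(L)\to H(L)$ by Lemma~\ref{extend}.
\end{proof}

\begin{theorem}\label{ec}
A $\theta$-field $K$ is existentially closed if and only if, for every
admissible $V$, the $\theta$-points in $V(K)$ are Zariski dense in $V$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{admissible}. For sufficiency, unnest the
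occurrences of $\theta$ and use quantifier elimination in algebraically closed
fields. An existential sentence over $K$ then becomes a finite disjunction of
sentences $\exists x\in G^n\,\psi(x,\theta(x))$, with $\psi$ a quantifier-free
field formula over $K$. Suppose one of them has a witness $a$ in an extension.
The locus $V$ of $(a,\theta(a))$ over $K$ is admissible by
Lemma~\ref{admissible}, and $\psi$ holds on a non-empty open subset of $V$. So
there is a witness in $K$.
\end{proof}

For exponential fields, the additively free varieties of \cite{HK} are those
with $\Lambda_0(V)=0$. In the next proof, the use of Fact~\ref{groups}(iv) to
define freeness is familiar from the case of $\gm$ (see \cite{ACFH}), and the
negative direction adapts the definition of $\Z$ in \cite[Section~3]{HK}.

\begin{theorem}\label{companion}
$T_{G,H}$ has a model companion if and only if $k$ has positive characteristic,
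or $G^0$ is semiabelian, or $H$ is finite.
\end{theorem}

\begin{proof}
In the first two cases $D_G$ is semiabelian. Zariski closure and irreducibility
are uniformly definable in algebraically closed fields. So by Theorem~\ref{ec}
it suffices to show that admissibility is definable in each $k$-definable family
$(V_t)$ of irreducible closed subvarieties. By Fact~\ref{groups}(i) we need only
consider $r=0$ and the divisors $r$ of $N$. For fixed $m$ and $r$, the condition
$m\in\Lambda_r(V_t)$ is definable in $t$, and admissibility can be tested on
generators of $\Lambda_r(V_t)$. It is therefore enough to see that only finitely
many groups $\Lambda_r(V_t)$ occur as $t$ varies in $\U$.

For $r\geqslant1$ this is clear, since $\Lambda_r(V_t)\supseteq r\Z^n$. For
$r=0$, let $X_t$ be the projection of $V_t$ to $G^n$ and let $W_t$ be the group
generated by $X_t-X_t$. It is closed and connected, and it is the sum of
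$2n\dim G$ copies of $X_t-X_t$. So the groups $NW_t$ form a definable family of
connected closed subgroups of $D_G^n$. They are all defined over $k^\alg$, so by
compactness there are only finitely many of them. Put
$\Lambda'_t=\{m:m\cdot NW_t=0\}$. Since $\Lambda_0(V_t)=\{m:m\cdot W_t=0\}$, we
have
\[
N\Lambda'_t\subseteq\Lambda_0(V_t)\subseteq\Lambda'_t .
\]
This leaves finitely many possibilities.

Now assume the characteristic is $0$. If $H$ is finite then $\theta$ kills the
divisible group $G^0$. So a single field formula over $K$ defines $\theta$ in all
extensions of a $\theta$-field $K$, and every $\theta$-field is existentially
closed.

Finally suppose that $H$ is infinite and that $\iota\colon\ga\to G$ is an
embedding over $k^\alg$. In an existentially closed $K$ consider the definable
set
\[
Z=\{c\in K:\forall x\,[\theta(\iota(x))=0\to\theta(\iota(cx))=0]\}.
\]
It contains $\Z$. Given $c\notin\Q$, choose $0\neq h\in H^0(K)$ and let $V$ be
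the curve of points $(\iota(x),\iota(cx),0,h)$. Then $\Lambda_0(V)=0$. The
conditions for $r\geqslant1$ hold because $\theta\circ\iota$ takes its values in
$H^0\subseteq rH$. So $V$ is admissible, and a $\theta$-point on it shows that
$c\notin Z$. Thus $Z$ is countably infinite in every existentially closed model,
and these models do not form an elementary class.
\end{proof}

\section{Amalgamation bases}

\begin{proposition}\label{amalg}
Let $K_1,K_2$ be $\theta$-fields extending a $\theta$-field $K$, placed in $\U$
so that $K_1\aind K K_2$. Then $(K_1K_2)^\alg$ has a $\theta$-field structure
extending both. In particular every $\theta$-field is an amalgamation base.
\end{proposition}

\begin{proof}
The two homomorphisms agree on $G(K_1)\cap G(K_2)=G(K)$, so they have a common
extension to $G(K_1)+G(K_2)$. Apply Lemmas~\ref{sums} and~\ref{extend}.
\end{proof}

From now on $T$ is a JEP-refinement of $T_{G,H}$ with monster model $\M$. A
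subset of $\M$ is \emph{closed} if it is a $\theta$-subfield, that is, an
algebraically closed subfield containing $k$ and closed under $\theta$. The
smallest closed set containing $X$ is $\cl X$.

Since closed sets are amalgamation bases, an isomorphism between closed sets
preserves types \cite[Proposition~2.8]{HK}, and a small $\theta$-field extending
a closed set $C$ embeds in $\M$ over $C$. So $a\equiv_C a'$ if and only if some
isomorphism $\cl{aC}\to\cl{a'C}$ fixes $C$ and sends $a$ to $a'$.

\begin{lemma}\label{closure}
\begin{enumerate}[(i)]
\item Given $a,B,C$, there is $a'\equiv_{\cl C}a$ with
$\cl{a'C}\aind{\cl C}\cl{BC}$. In particular an element outside $\cl C$ has
infinitely many conjugates over $\cl C$.
\item If $u$ is a finite tuple from $\cl{aC}$, there is an existential formula
$\chi(y,x)$ over $C$, true of $(u,a)$, such that for every $a'$ the formula
$\chi(y,a')$ has finitely many solutions, all in $\cl{a'C}$.
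\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Proposition~\ref{amalg}. For (ii), note that $u$ is reached
from $aC$ by finitely many steps, each of which is a field operation, an
application of $\theta$, or the choice of a root of a monic polynomial. Let
$\chi$ assert the existence of such a sequence of steps.
\end{proof}

\section{Independence and higher amalgamation}

The following definition is the one used in \cite{HK,ACFH}.

\begin{definition}
We write $a\ind C b$ if $\cl{aC}\aind{\cl C}\cl{bC}$.
\end{definition}

This relation is invariant, symmetric and monotone, and $a\ind C C$ always holds.

Write $n=\{0,\dots,n-1\}$, and let $\mathcal P^-(n)$ be the set of proper subsets
of $n$. A commuting system $(F_s)$ of algebraically closed fields, indexed by
$\mathcal P(n)$ or $\mathcal P^-(n)$, is \emph{independent} if for all indices
$s\subseteq t$ the field $F_s$ is algebraically independent in $F_t$ from
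$\bigcup_{s\not\subseteq u\subseteq t}F_u$ over $\bigcup_{u\subsetneq s}F_u$. A
system of $\theta$-fields is independent if the underlying system of fields is.

\begin{fact}\label{systems}
\begin{enumerate}[(i)]
\item \cite[Appendix~A]{dEKN} Every independent $\mathcal P^-(n)$-system of
algebraically closed fields extends to an independent $\mathcal P(n)$-system.
\item \cite[Fact~XII.2.5]{Sh} In an independent $\mathcal P(n)$-system, suppose
that tuples $a_i\in F_{s(i)}$ together satisfy a field formula $\phi$, and let
$t\subseteq n$. Then $\phi$ is satisfied by tuples $a_i'\in F_{s(i)\cap t}$ with
$a_i'=a_i$ whenever $s(i)\subseteq t$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{namalg}
For $n\geqslant3$, every independent $\mathcal P^-(n)$-system of $\theta$-fields
extends to an independent $\mathcal P(n)$-system of $\theta$-fields.
\end{theorem}

\begin{proof}
We follow \cite[Theorem~5.4]{HK}, keeping track of purity. Complete the
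underlying system of fields by a field $F_n$, and write
$\hat\imath=n\smallsetminus\{i\}$. For every $\Gamma$ and $0<j<n$,
Fact~\ref{systems}(ii) with $t=\hat\jmath$ gives
\[
\Gamma(F_{\hat\jmath})\cap\sum_{i<j}\Gamma(F_{\hat\imath})
=\sum_{i<j}\Gamma(F_{\hat\imath\cap\hat\jmath}).
\]
By Lemma~\ref{sums} and induction, each
$S_j=\sum_{i\leqslant j}G(F_{\hat\imath})$ is pure. Suppose the given
homomorphisms on the summands of $S_{j-1}$ have a common extension to $S_{j-1}$.
By the displayed equality it agrees with the homomorphism of $F_{\hat\jmath}$ on
$S_{j-1}\cap G(F_{\hat\jmath})$, so the two have a common extension to $S_j$. We
obtain a homomorphism $S_{n-1}\to H(F_n)$, which extends to $G(F_n)$ by
Lemma~\ref{extend}.
\end{proof}

\begin{corollary}[Independence theorem]\label{IT}
Let $C$ be closed. Suppose that for each $i<\lambda$ we have
$b_i\ind C(b_j)_{j<i}$, $a_i\equiv_Ca_0$ and $a_i\ind Cb_i$. Then there is $a$
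with $a\equiv_{Cb_i}a_i$ for all $i<\lambda$.
\end{corollary}

\begin{proof}
For $\lambda=2$, form an independent $\mathcal P^-(3)$-system with base $C$,
vertices $\cl{Ca_0}$, $\cl{Cb_0}$, $\cl{Cb_1}$, and edges $\cl{Ca_0b_0}$,
$\cl{Ca_1b_1}$, $\cl{Cb_0b_1}$. The first vertex is embedded in the second edge
by $a_0\mapsto a_1$. Complete the system and embed the result in $\M$ over
$\cl{Cb_0b_1}$. The image $a$ of $a_0$ is as required, and in addition
$a\ind Cb_0b_1$. This extra conclusion lets us treat finite $\lambda$ by
induction. The general case follows by compactness.
\end{proof}

\begin{lemma}\label{chain}
Let $(b_i)_{i<\omega}$ be $C$-indiscernible with $b_n\ind Cb_0\dots b_{n-1}$ for
all $n$, and let $p(x,y)=\tp(ab_0/C)$. Then $\bigcup_ip(x,b_i)$ is consistent if
and only if $a\ind Cb_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{indisc} the sequence is indiscernible over $\cl C$. If
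$a\ind Cb_0$, choose $a_i$ with $a_ib_i\equiv_{\cl C}ab_0$ and apply
Corollary~\ref{IT}.

Conversely, suppose the union is consistent. Extend the sequence to length
$\kappa=|\cl{aC}|^+$. By compactness there is $a'$ with $a'b_i\equiv_Cab_0$ for
all $i<\kappa$. The fields $\cl{Cb_i}$ form an algebraically independent family
over $\cl C$, so each finite tuple from $\cl{a'C}$ depends over $\cl C$ on only
finitely many of them. Hence $a'\ind Cb_i$ for some $i$, and so $a\ind Cb_0$.
\end{proof}

\section{Forking}

\begin{definition}
We write $a\mind CB$ if $a\ind DB$ for every closed $D$ with
$C\subseteq D\subseteq\cl{BC}$.
\end{definition}

\begin{theorem}\label{forking}
The type $\tp(a/BC)$ does not fork over $C$ if and only if $a\mind CB$. If $B$ is
closed and contains $C$, this is also equivalent to $\tp(a/B)$ not dividing over
$C$. In particular every set is an extension base.
\end{theorem}

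Forcing base monotonicity in this way goes back to Adler \cite{Ad}. The plan of
the proof, which is to establish extension for $\mind{}$ and then use the
independence theorem, is that of d'Elb\'ee's work on a generic additive subgroup
in positive characteristic \cite{ACFG} (see also \cite{bomb} and \cite{KR}).
Extension for $\mind{}$ can fail in other $\nsop$ theories \cite{Bo}, and in
general some care is needed over whether $B$ is closed \cite{CK}.

\subsection{Extension}

We need two lemmas on algebraically closed fields. Computations like the first,
for the additive group, appear in \cite{ACFG}.

\begin{lemma}\label{intersection}
Let $B,D\subseteq B'$ be algebraically closed fields and put $D_0=B\cap D$. Let
$A_0\supseteq D_0$ and $P\supseteq A_0B$ be algebraically closed, with
$A_0\aind{D_0}B$ and $P\aind BB'$. Then $A_0\aind{D_0}B'$, and for every $\Gamma$,
\[
\Gamma((A_0D)^\alg)\cap\bigl(\Gamma(P)+\Gamma(B')\bigr)=\Gamma(A_0)+\Gamma(D).
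\]
\end{lemma}

\begin{proof}
The first statement follows from transitivity, and the inclusion from right to
left is clear. Let $x=u+v$ with $x\in\Gamma((A_0D)^\alg)$, $u\in\Gamma(P)$ and
$v\in\Gamma(B')$. Then $u$ is algebraic over $A_0B'$. Since $P\aind{A_0B}B'$, it
is algebraic over $A_0B$.

Let $(A',x',u')$ be a conjugate of $(A_0,x,u)$ over $B'$, in the sense of fields,
with $A'\aind{B'}A_0$. Then $A'\aind{D_0}A_0B'$ and $A_0A'\aind{D_0}B'$. Also
$x'=u'+v$. So the point
\[
w=x-x'=u-u'
\]
is algebraic over both $\xi D$ and $\xi B$, for some finite tuple $\xi$ from
$A_0A'$. It follows that $\xi w$ is independent from $B'$ over $D$ and also over
$B$. Hence the smallest field of definition of the locus of $\xi w$ over $B'$
lies in $D\cap B=D_0$. Therefore
\[
\td(\xi w/D_0)=\td(\xi w/B')=\td(\xi/B')=\td(\xi/D_0),
\]
and $w$ is algebraic over $A_0A'$.

Choose finite tuples $\alpha\in A_0$, $\alpha'\in A'$, $d\in D$, and true field
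formulas $\chi_1(x',\alpha',d)$ and $\chi_2(w,\alpha,\alpha')$, each having
finitely many solutions in its first argument whatever the values of the others.
The formula
\[
\exists x'',w''\in\Gamma\ [\chi_1(x'',z,d)\wedge\chi_2(w'',\alpha,z)\wedge x=x''+w'']
\]
in the variable $z$ has parameters in $(A_0D)^\alg$ and is satisfied by
$\alpha'$. As $\alpha'$ is independent from these parameters over the
algebraically closed field $D_0$, the formula is satisfied by a tuple from $D_0$.
The corresponding witnesses have $x''\in\Gamma(D)$ and $w''\in\Gamma(A_0)$.
\end{proof}

The second lemma plays the role of the free exponential extensions of
\cite{Ki}. Let $K\subseteq\U$ be small and algebraically closed, let
$S\leqslant G(K)$ be pure, and let $f\colon S\to H(K)$ be a homomorphism. Call an
algebraically closed subfield $L\subseteq K$ \emph{adapted} to $f$ if
$S\cap G(L)$ and $S+G(L)$ are pure and $f(S\cap G(L))\subseteq H(L)$.

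\begin{lemma}\label{generic}
There is a homomorphism $f'\colon G(K)\to H(\U)$ extending $f$ such that
$f'(G(L))\aind LK$ for every adapted $L$.
\end{lemma}

\begin{proof}
Let $Y$ be the group of homomorphisms $G(K)\to H(\U)$ which kill $S$. It is the
subgroup of $H(\U)^{G(K)}$ defined by the equations $y_{g+g'}=y_g+y_{g'}$ and
$y_s=0$ for $s\in S$. For a finite tuple $g$ from $G(K)$ put
$Y_g=\{\eta(g):\eta\in Y\}$. By compactness $Y_g$ is an intersection of
$k$-definable subgroups of a power of $H$. So it is an algebraic subgroup, and
its components are defined over $k^\alg$.

If $g$ is a subtuple of $g'$, the projection $Y_{g'}\to Y_g$ is surjective. So it
maps $Y_{g'}^0$ onto $Y_g^0$, taking generic points to generic points. By
compactness there is $\eta\in Y$ such that, for every $g$, the point $\eta(g)$ is
generic in $Y_g^0$ over $K$. Use Lemma~\ref{extend} to extend $f$ to
$f_1\colon G(K)\to H(K)$, and put $f'=f_1+\eta$.

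Let $L$ be adapted. By Lemma~\ref{extend}, the restriction of $f$ to
$S\cap G(L)$ extends to a homomorphism $G(L)\to H(L)$. Together with $f$ this
gives a homomorphism on $S+G(L)$, which in turn extends to
$f_L\colon G(K)\to H(K)$. For a finite tuple $g$ from $G(L)$ we have
\[
f'(g)=f_L(g)+\bigl[(f_1-f_L)(g)+\eta(g)\bigr].
\]
As $(f_1-f_L)(g)\in Y_g(K)$, the bracketed term is generic over $K$ in a
component of $Y_g$. The point $f_L(g)$ is $L$-rational. So $f'(g)$ is generic
over $K$ in an irreducible variety defined over $L$, as required.
\end{proof}

\begin{proposition}\label{extension}
If $a\mind CB$ and $B\subseteq B'$, there is $a'\equiv_{BC}a$ with $a'\mind CB'$.
\end{proposition}

\begin{proof}
We may assume that $C\subseteq B\subseteq B'$ are closed. Place $B'$ and a copy
of $P=\cl{aB}$ in $\U$ with $P\aind BB'$. Let
\[
K_0=(PB')^\alg,\qquad S_0=G(P)+G(B'),
\]
and let $f_0\colon S_0\to H(K_0)$ be the common extension of the two given
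homomorphisms. Given $(K_n,S_n,f_n)$, let $f_{n+1}\colon G(K_n)\to H(\U)$ be
provided by Lemma~\ref{generic}, and put
\[
S_{n+1}=G(K_n),\qquad K_{n+1}=K_n(f_{n+1}(S_{n+1}))^\alg .
\]
Then $\Omega=\bigcup K_n$ with $\theta=\bigcup f_n$ is a $\theta$-field extending
$P$ and $B'$. We will show that $\cl{aD}\aind DB'$ in $\Omega$ for every closed
$D$ with $C\subseteq D\subseteq B'$. It then suffices to embed $\Omega$ in $\M$
over $B'$.

Fix such a $D$. The set $D_0=B\cap D$ is closed and contains $C$, so
$A_0=\cl{aD_0}\subseteq P$ satisfies $A_0\aind{D_0}B$ by hypothesis. Define
\[
L_0=(A_0D)^\alg,\qquad L_{n+1}=L_n(f_{n+1}(G(L_n)))^\alg .
\]
We claim that each $L_n\subseteq K_n$ is adapted to $f_n$.

By Lemma~\ref{intersection} we have $S_0\cap G(L_0)=G(A_0)+G(D)$. This group is
pure, and $f_0$ maps it into $H(L_0)$. Because Lemma~\ref{intersection} holds for
every $\Gamma$, Lemma~\ref{sums} shows that $S_0+G(L_0)$ is pure. So $L_0$ is
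adapted.

If $L_n$ is adapted then $L_{n+1}\aind{L_n}K_n$ by the choice of $f_{n+1}$. Hence
$S_{n+1}\cap G(L_{n+1})=G(L_n)$, which is pure and is mapped into $H(L_{n+1})$.
The sum $G(K_n)+G(L_{n+1})$ is pure by Lemma~\ref{sums}. This proves the claim.

We now have $L_{n+1}\aind{L_n}B'$ for all $n$. Also $L_0\aind DB'$, since
$A_0\aind{D_0}B'$. By transitivity $\bigcup L_n\aind DB'$. But $\bigcup L_n$ is a
$\theta$-subfield of $\Omega$ containing $a$ and $D$, so it contains $\cl{aD}$.
\end{proof}

\subsection{Dividing and forking}

\begin{proof}[Proof of Theorem~\ref{forking}]
\emph{Step 1: if $a\mind CB$ then $\tp(a/BC)$ does not divide over $C$.}
Let $(b_i)_{i<\omega}$ be $C$-indiscernible, with $b_0$ enumerating $B$. Choose
$(c_i)_{i<\omega}$ so that $c_0,c_1,\dots,b_0,b_1,\dots$ is $C$-indiscernible,
and put $E=C\cup\bigcup_ic_i$. Then $(b_i)$ is $E$-indiscernible. We claim that
$b_n\ind Eb_0\dots b_{n-1}$.

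If not, there are a finite tuple $v\in\cl{Eb_n}$ which is algebraically
independent over $\cl E$, a finite tuple $u\in\cl{Eb_0\dots b_{n-1}}$, and
$q\in\Z[X,Y]$, with $q(u,v)=0$ and $q(u,Y)\neq0$. For large $m$ and
$E_m=Cc_0\dots c_{m-1}$ we have $v\in\cl{E_mb_n}$ and
$u\in\cl{E_mb_0\dots b_{n-1}}$. The sequence
$c_m,c_{m+1},\dots,b_0,\dots,b_{n-1}$ is indiscernible over $E_mb_n$, hence over
$\cl{E_mb_n}$ by Lemma~\ref{indisc}. So some automorphism fixes $\cl{E_mb_n}$
pointwise and sends $b_0\dots b_{n-1}$ to $c_m\dots c_{m+n-1}$. It fixes $v$ and
sends $u$ into $\cl E$, contradicting the algebraic independence of $v$.

By Proposition~\ref{extension} we may assume that $a\mind CBE$, and so
$a\ind Eb_0$. Lemma~\ref{chain} now gives $a'$ with $a'b_i\equiv_Eab_0$ for all
$i$.

\emph{Step 2: if $B\supseteq C$ is closed and $\tp(a/B)$ does not divide over
$C$, then $a\mind CB$.}
Let $C\subseteq D\subseteq B$ with $D$ closed, and let $b$ enumerate $B$. By
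Lemma~\ref{closure}(i) and Fact~\ref{ER} there is a $D$-indiscernible sequence
$(b_i)_{i<\omega}$ with $b_0=b$ and $b_n\ind Db_0\dots b_{n-1}$. It is
$C$-indiscernible, so there is $a'$ with $a'b_i\equiv_Cab$ for all $i$. Each
$b_i$ lists the elements of $D$ in the same positions, so $a'b_i\equiv_Dab$. By
Lemma~\ref{chain} we get $a\ind DB$.

\emph{Step 3: forking.}
Suppose $a\mind CB$ and that $\tp(a/BC)$ implies a disjunction of formulas which
divide over $C$. Let $B'\supseteq B$ contain their parameters. By
Proposition~\ref{extension} and Step~1, some extension of $\tp(a/BC)$ to $B'C$
does not divide over $C$. But it contains one of the disjuncts, a contradiction.

Conversely, suppose $a\mind CB$ fails. Then it fails for every
$a'\equiv_{BC}a$. By Step~2 and compactness, each type $\tp(a'/\cl{BC})$ contains
a formula which divides over $C$. So $\tp(a/BC)$ forks over $C$.

The last assertion holds because $a\mind CC$ for all $a$ and $C$.
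\end{proof}

A \emph{Morley sequence} over $C$ is a $C$-indiscernible sequence
$(b_i)_{i<\omega}$ such that no type $\tp(b_n/Cb_0\dots b_{n-1})$ forks over $C$.
The next corollary says that $\ind{}$ is Kim-independence over arbitrary sets, in
the sense of \cite{DKR}, and that Kim's lemma holds there.

\begin{corollary}
For every $b$ and $C$ there is a Morley sequence over $C$ with $b_0=b$. For any
such sequence and $p(x,y)=\tp(ab/C)$, the set $\bigcup_ip(x,b_i)$ is consistent
if and only if $a\ind Cb$.
\end{corollary}

\begin{proof}
Build a long sequence by Proposition~\ref{extension} and apply Fact~\ref{ER}.
Since $\mind{}$ implies $\ind{}$, Lemma~\ref{chain} applies to every Morley
sequence.
\end{proof}

\section{Model-theoretic tree properties}

We use the definitions of \cite[Section~6]{HK}. Let $\phi(x,y)$ and $\psi(y,y')$
be existential formulas such that $T$ refutes
$\psi(y,y')\wedge\phi(x,y)\wedge\phi(x,y')$. They witness $\tptwo$ if there is an
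array $(a_{ij})_{i,j<\omega}$ such that $\psi(a_{ij},a_{ij'})$ holds for
$j\neq j'$ and each set $\{\phi(x,a_{i,\sigma(i)}):i<\omega\}$ is consistent.
They witness $\mathrm{SOP}_1$ if there is a tree $(a_\eta)_{\eta\in2^{<\omega}}$
such that $\phi$ is consistent along each branch and
$\psi(a_{\eta^\frown1},a_\nu)$ holds whenever $\nu$ extends $\eta^\frown0$. The
category is $\nsop$ if no pair witnesses $\mathrm{SOP}_1$.

\subsection{NSOP$_1$}

The following is the version in \cite[Theorem~6.4]{HK} of a criterion of
Chernikov and Ramsey \cite{CR}.

\begin{fact}\label{criterion}
Suppose an invariant relation $\ind{}$ satisfies the following over every small
existentially closed model $C$: symmetry; monotonicity; $a\ind CC$; the case
$\lambda=2$ of Corollary~\ref{IT}; and \emph{strong finite character}, meaning
that if $a\ind Cb$ fails then some formula in $\tp(a/Cb)$ has no realisation $a'$
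with $a'\ind Cb$. Then $\EC(T)$ is $\nsop$.
\end{fact}

\begin{theorem}\label{nsop}
For all commutative $G$ and $H$ and every JEP-refinement $T$ of $T_{G,H}$, the
category $\EC(T)$ is $\nsop$.
\end{theorem}

\begin{proof}
Only strong finite character remains, and we argue as in
\cite[Theorem~6.5]{HK}. Let $C$ be closed and suppose $a\ind Cb$ fails. Choose a
finite tuple $v\in\cl{bC}$ which is algebraically independent over $C$, a finite
tuple $u\in\cl{aC}$, and $q\in\Z[Y,Z]$, with $q(u,v)=0$ and $q(u,Z)\neq0$. Take
$\chi(y,x)$ for $u$ from Lemma~\ref{closure}(ii). By the same lemma $\tp(v/Cb)$
contains formulas with finitely many solutions; let $\xi(z)$ be one with the
fewest. Each solution of $\xi$ realises $\tp(v/Cb)$, so it lies in $\cl{bC}$ and
is algebraically independent over $C$. The required formula is
\[
\exists y,z\,[\chi(y,x)\wedge\xi(z)\wedge q(y,z)=0\wedge
\text{``$q(y,Z)$ is a non-zero polynomial''}].\qedhere
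\]
\end{proof}

\subsection{TP$_2$, simplicity and stability}

\begin{theorem}\label{trichotomy}
Let $T$ be any JEP-refinement of $T_{G,H}$.
\begin{enumerate}[(i)]
\item Suppose that $G$ and $H$ both have infinite exponent, or that the
characteristic is $p>0$ and $G[p]$ and $H[p]$ are both infinite. Then $\EC(T)$ has
$\tptwo$ and is not simple.
\item Otherwise $\EC(T)$ is simple. It is then unstable if and only if the
characteristic is $p>0$, $G[p]$ is infinite and $H[p]\neq0$.
\end{enumerate}
\end{theorem}

Put $K=\cl\emptyset$. In $\U$, take $x=(x_1,x_2)$ and $y=(y_1,y_2)$ with all four
coordinates algebraically independent over $K$. Let
\[
A=K(x)^\alg,\quad B=K(y)^\alg,\quad L=K(x,y)^\alg,\quad z=x_1y_1+x_2y_2 .
\]

\begin{lemma}\label{nonsplit}
If $\gamma\in\Gamma(K(z)^\alg)\smallsetminus\Gamma(K)$ then
$\gamma\notin\Gamma(A)+\Gamma(B)$.
\end{lemma}

\begin{proof}
Suppose $\gamma=\alpha+\beta$ with $\alpha\in\Gamma(A)$ and $\beta\in\Gamma(B)$.
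Take two conjugates $(x^i,\alpha_i)$ of $(x,\alpha)$ and two conjugates
$(y^j,\beta_j)$ of $(y,\beta)$, all four independent over $K$. Each
$\gamma_{ij}=\alpha_i+\beta_j$ is interalgebraic over $K$ with
$z_{ij}=x^i_1y^j_1+x^i_2y^j_2$. The identity
$\gamma_{11}+\gamma_{22}=\gamma_{12}+\gamma_{21}$ makes the $z_{ij}$
algebraically dependent over $K$. But they are the entries of the product of two
independent generic $2\times2$ matrices, which is itself generic.
\end{proof}

\begin{lemma}\label{perturb}
Assume one of the following.
\begin{enumerate}[(a)]
\item $D_G\neq0$, and $H_1=D_H(K)$.
\item The characteristic is $p>0$, $G[p]$ is infinite, and $H_1=H[p](K)$.
\end{enumerate}
Then there are $g\in G(L)$ and homomorphisms $\theta_h\colon G(L)\to H(K)$, for
$h\in H_1$, which extend $\theta|_{G(K)}$, agree with each other on $G(A)+G(B)$,
and satisfy $\theta_h(g)=\theta_0(g)+h$. In case (b) we can take $g=\ell(z)$ for a
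morphism $\ell\colon\mathbb A^1\to G$ over $k^\alg$.
\end{lemma}

\begin{proof}
Put $S=G(A)+G(B)$. By Lemma~\ref{extend}, $\theta|_{G(K)}$ extends to some
$\theta_0\colon G(L)\to H(K)$. It suffices to find $g$ such that each $h\in H_1$
is the image of $g$ under a homomorphism $G(L)/S\to H_1$, since these
homomorphisms can be added to $\theta_0$.

In case (a), take $g\in D_G(K(z)^\alg)\smallsetminus G(K)$. For $r\geqslant1$ we
have $rg\notin G(K)$, because $D_G[r]$ is finite. By Lemma~\ref{nonsplit}, $g$
has infinite order modulo $S$. This suffices as $H_1$ is divisible.

In case (b), the group $U$ of Fact~\ref{groups}(iii) is an affine space with
infinite image in $G/pG$. So some line $\ell$ in $U$ has non-constant image in
$G/pG$. Put $g=\ell(z)$. Lemma~\ref{nonsplit} for $\Gamma=G/pG$ shows that $g$ is
non-zero in the $\mathbb F_p$-vector space $G(L)/(S+pG(L))$. This suffices as
$H_1$ is killed by $p$.
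\end{proof}

\begin{proof}[Proof of Theorem~\ref{trichotomy}]
Suppose first that (a) or (b) of Lemma~\ref{perturb} holds. Each $(L,\theta_h)$
is a $\theta$-field, with $\theta$-subfields $A$ and $B$ whose structure does not
depend on $h$. Given $\lambda$, use Lemma~\ref{closure}(i) to embed copies of $B$
in $\M$ over $K$ so that the images $y^i$ of $y$ satisfy
$y^i\ind K(y^j)_{j<i}$ for $i<\lambda$. Let $\sigma\colon\lambda\to H_1$. The
$i$th embedding extends to $(L,\theta_{\sigma(i)})$. The resulting images of $x$
all have the same type over $K$, and the $i$th is independent from $y^i$. So by
Corollary~\ref{IT}:
\begin{quote}
$(*)$ there is $x^\sigma\in\M$ such that, for every $i<\lambda$, some embedding
of $(L,\theta_{\sigma(i)})$ over $K$ sends $(x,y)$ to $(x^\sigma,y^i)$.
\end{quote}

(i) Here (a) or (b) holds with $H_1$ infinite. Let $g$ have $d$ conjugates over
$K(x,y)$, and let $\chi(u,x,y)$ be a field formula defining this set of
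conjugates. We absorb its parameters from $K$ into $y$, and arrange that it has
at most $d$ solutions in $u$ for all values of $x$ and $y$. Let
$\phi(x;y,w_1,\dots,w_d)$ be the existential formula saying that $\chi(u,x,y)$
has $d$ distinct solutions in $G$ whose images under $\theta$ form the set
$\{w_1,\dots,w_d\}$. Let $\psi(yw,y'w')$ say that $y=y'$ and that $w$ and $w'$
list different sets. Then $T$ refutes
$\psi(yw,y'w')\wedge\phi(x;yw)\wedge\phi(x;y'w')$.

The image under $\theta_h$ of the set of conjugates of $g$ is a finite subset of
$H(K)$ containing $\theta_0(g)+h$. So infinitely many different sets arise as $h$
varies. List $\omega$ of them by $d$-tuples $w^j$. By $(*)$ the array
$(y^i,w^j)_{i,j<\omega}$ witnesses $\tptwo$. The category is then not simple, by
\cite[Proposition~A.5]{HK}.

(ii) Now $D_G=0$ or $D_H=0$. Let $F$ be closed and let $f\colon G(F)\to H(F)$ be
a homomorphism killing $G(K)$. It maps $D_G(F)$ into $D_H$, so it kills $D_G(F)$.
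We also have $G(F)=G(K)+G^0(F)$. By Fact~\ref{groups}, $f=0$ unless the
characteristic is $p>0$ and $G[p]$ is infinite. In that case $H[p]$ is finite,
and $f$ takes its values in a finite group $H[p^e]\subseteq H(K)$, which is zero
if $H[p]=0$.

Apply this to the difference between $\theta|_{G(F)}$ and an extension
$G(F)\to H(K)$ of $\theta|_{G(K)}$. We find that $\theta$ takes all its values in
$H(K)$. Thus $\cl X=K(X)^\alg$ for every $X$, and $a\mind CB$ just means
$a\aind{KC}B$. By Theorem~\ref{forking}, the type of a finite tuple over a set
does not fork over some finite subset. So $\EC(T)$ is simple.

If every such $f$ is zero, then $\theta$ is determined on each closed set by its
restriction to $G(K)$. Field isomorphisms over $K$ between closed sets then
preserve $\theta$. So types over closed sets are determined by field types, and
$\EC(T)$ is stable. In the remaining case (b) holds with $H_1\neq0$. By $(*)$ we
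have
\[
\theta\bigl(\ell(x^\sigma_1y^i_1+x^\sigma_2y^i_2)\bigr)=\theta_0(g)+\sigma(i)
\qquad(i<\lambda).
\]
This gives $2^\lambda$ types over a set of size $\lambda$, for every infinite
$\lambda$. So $\EC(T)$ is unstable.
\end{proof}

\section{Hyperimaginaries}

A \emph{hyperimaginary} is the class $e=a/R$ of a small tuple $a$ under an
equivalence relation $R$ defined by a set of existential formulas without
parameters.

Deducing elimination of imaginaries from an independence theorem is a method of
Hrushovski \cite{Hr}, used in $\nsop$ theories in \cite{KR,ACFG,ACFH}. It
requires two independent representatives of the same class. We find them by
taking Zariski closures of orbits, which needs no information about forking.

\begin{theorem}\label{hyper}
For every hyperimaginary $e$ there is a small subset $C_0\subseteq\M$ such that
an automorphism of $\M$ fixes $e$ if and only if it fixes $C_0$ pointwise.
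\end{theorem}

\begin{proof}
Let $e=a/R$ and let $\Sigma\leqslant\Aut(\M)$ be its stabiliser. Regard
$A=\cl a$ as a tuple extending $a$. For a conjugate $A'$ of $A$, write $a'$ for
the corresponding conjugate of $a$. The orbit $\Sigma A$ is defined by the
conditions $A'\equiv A$ and $R(a',a)$, so we can apply compactness to it.

Let $C_0$ be the fixed field of $\Sigma$, and let $C$ be the set of elements with
finite $\Sigma$-orbit. Then $C$ is closed. As $\Aut(\M/A)\subseteq\Sigma$,
Lemma~\ref{closure}(i) gives $C_0\subseteq C\subseteq A$. Put
$\Sigma_1=\Sigma\cap\Aut(\M/C)$. Its index in $\Sigma$ is at most $2^{|C|}$. By
compactness, an element with infinite $\Sigma$-orbit has more than $2^{|C|}$
images under $\Sigma$, so it is moved by $\Sigma_1$. Thus the fixed field of
$\Sigma_1$ is $C$.

\emph{Step 1: there is $A_1\in\Sigma_1A$ with $A_1\ind CA$.}
Let $t$ be a transcendence basis of $A$ over $C$, and let $t_0$ be a finite
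subtuple. The Zariski closure of $\Sigma_1t_0$ is $\Sigma_1$-invariant, so its
field of definition is contained in $C$. It contains the point $t_0$, which is
generic over $C$, so it is the whole affine space. Hence any finitely many
non-zero polynomials over $A$ are simultaneously non-zero at some point of
$\Sigma_1t_0$. By compactness there is $\sigma\in\Sigma_1$ such that $\sigma t$
is algebraically independent over $A$. Take $A_1=\sigma A$.

\emph{Step 2: $\Aut(\M/C)\subseteq\Sigma$.}
Let $A'$ and $A''$ be conjugates of $A$ over $C$ with $A'\ind CA''$. By Step~1
and Corollary~\ref{IT} there is $A^*$ with
\[
A^*A'\equiv_CA_1A\equiv_CA^*A''.
\]
Since $R(a_1,a)$ holds, so do $R(a^*,a')$ and $R(a^*,a'')$. Hence $R(a',a'')$.
Now let $\tau\in\Aut(\M/C)$. By Lemma~\ref{closure}(i), some conjugate $A'$ of $A$
over $C$ is independent over $C$ from both $A$ and $\tau A$. Then $a'$ is
equivalent to both $a$ and $\tau a$, so $\tau\in\Sigma$.

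\emph{Step 3: $\Aut(\M/C_0)\subseteq\Sigma$.}
Let $\tau$ fix $C_0$ pointwise. For a finite tuple $c$ from $C$, the finite set
$\Sigma c$ is coded by a tuple of field elements. That tuple is fixed by
$\Sigma$, so it lies in $C_0$. Hence $\tau c\in\Sigma c$. By compactness some
$\sigma\in\Sigma$ agrees with $\tau$ on $C$. Then $\sigma^{-1}\tau\in\Sigma$ by
Step~2, so $\tau\in\Sigma$.

The reverse inclusion holds by the definition of $C_0$.
\end{proof}

\begin{corollary}
In every JEP-refinement of the theory of exponential fields, and in every
completion of a model companion given by Theorem~\ref{companion}, all sets are
extension bases and hyperimaginaries are eliminated. These completions, which
include those of ACFH in every characteristic, also eliminate imaginaries.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{forking} and~\ref{hyper}, noting that in a model companion
every formula is equivalent to an existential one. An imaginary $e$ which is
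definable over $C_0$ is definable over a finite tuple from $C_0$, and this tuple
is definable over $e$.
\end{proof}

\appendix
\section{Indiscernible sequences}

Ramsey's theorem does not produce indiscernibles for existential types, but the
Erd\H{o}s--Rado theorem does.

\begin{fact}[{\cite[Lemma~3.1]{Pi}}]\label{ER}
Given $C$ and a sufficiently long sequence $(a_i)$ of tuples of a fixed small
length, there is a $C$-indiscernible sequence $(b_i)_{i<\omega}$ such that each
$b_0\dots b_{n-1}$ has the same type over $C$ as some
$a_{i_0}\dots a_{i_{n-1}}$ with $i_0<\dots<i_{n-1}$.
\end{fact}

\begin{lemma}\label{indisc}
Let $(b_i)_{i\in I}$ be an infinite $C$-indiscernible sequence. It extends to a
$C$-indiscernible sequence indexed by any small linear order containing $I$.
Moreover it is indiscernible over $\cl C$.
\end{lemma}

\begin{proof}
Requiring each increasing $n$-tuple to realise the type over $C$ of an increasing
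$n$-tuple from $(b_i)$ is a finitely satisfiable set of existential conditions.
These types are maximal, so any realisation is indiscernible. This gives the
first statement.

For the second, apply Fact~\ref{ER} over $\cl C$ to a long extension of the
sequence, and use the same compactness argument to reindex the result by $I$. We
obtain a $\cl C$-indiscernible sequence with the same type over $C$ as $(b_i)$.
An automorphism over $C$ takes it to $(b_i)$, and this automorphism preserves
$\cl C$ setwise.
\end{proof}

\end{document}
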